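\documentclass[oneside, 12pt]{amsart}

\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\idealc}{\mathfrak{c}}
\newcommand{\primp}{\mathfrak{p}}
\newcommand{\primq}{\mathfrak{q}}
\newcommand{\primP}{\mathfrak{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Cyclic extensions and local schemes]
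      {Cyclic extensions and intersections of local schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an integral normal separated scheme, and suppose that at least one finite cyclic
group fails to be a Galois group over its function field. We prove that every finite
intersection of local schemes in $X$ is local, and is already the intersection of two of them.
For separably closed function fields, locality is due to Artin and Schr\"oer.
The result becomes false if the cyclic group is replaced by any non-cyclic one.
The main step is to enlarge an affine open set so that it contains a given point.
We also determine the finite spaces that underlie such schemes: they are the semilattices
without crowns. As an application, for each prime $\ell$ every normal variety is the quotient,
by a finite $\ell$-group, of a closed subvariety of a toric variety.
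\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

The subject of this paper is the influence of the Galois theory of a field $F$ on the
Zariski topology of the integral normal schemes $X$ with function field $F$.
We order the points of $X$ by writing $x\leq y$ if $x$ is a specialization of $y$.
The local scheme $\Spec(\O_{X,u})$ then consists of the points $y\geq u$, and an intersection
$$
\Spec(\O_{X,u})\cap\Spec(\O_{X,v})\subset X
$$
is again a local scheme precisely when $u$ and $v$ have a supremum.
This fails for two closed points of the affine plane, which lie on many common curves.

The picture changes if $F$ is separably closed, in which case $X$ is called
\emph{totally separably closed}, or a \emph{TSC scheme}. Artin showed that suprema exist
in affine TSC schemes (\cite{Artin 1971}, Corollary 1.8). Schr\"oer extended this to the total separable
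closures of separated schemes of finite type over a field (\cite{Schroeer 2017a}, Theorem 12.1),
and then to all separated TSC schemes (\cite{Schroeer 2017b}, Theorem 2.1), by means of
modifications and contractions in inverse limits.
We shall see that the absence of one cyclic Galois group is enough, and that it gives a stronger conclusion.
Let us say that a field \emph{omits} a finite group $G$ if it has no Galois extension with group $G$.
A \emph{crown} in an ordered set is a family of elements $u_i,\alpha_i$, indexed by $i\in\ZZ/n\ZZ$
for some $n\geq 3$, such that
$$
u_i\leq\alpha_j\quad\Longleftrightarrow\quad i\in\{j-1,j\}.
$$
The vertices and sides of a polygon form a typical example.

\begin{maintheorem}{\bf (See Theorem \ref{local})}
Let $X$ be an integral normal separated scheme whose function field omits some cyclic group.
Then for all $u_1,\ldots,u_n\in X$ the intersection $\bigcap_i\Spec(\O_{X,u_i})$ is local,
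and equals the intersection of at most two of its terms. Furthermore, $X$ contains no crown.
\end{maintheorem}

Besides separably closed fields, this covers real closed fields, quadratically closed and pythagorean
fields of characteristic $\neq 2$, and the maximal pro-$\ell$ extension of an arbitrary field.
No ground field is needed, and the residue characteristics are unrestricted.
Among hypotheses of the form ``$F$ omits $G$'' this is the best possible: locality fails for some affine
scheme whose function field omits every non-cyclic group (Proposition \ref{noncyclic}).
It also fails for some TSC scheme with affine diagonal (Proposition \ref{diagonal}), which rules out
a generalization suggested at the end of \cite{Schroeer 2017b}, Section 2.

The proof does not use the results of Artin and Schr\"oer. It rests on the fact that our schemes
automatically have the \emph{AF property}, that is, each finite subset lies in an affine open set.
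Indeed more is true:

\begin{maintheorem}{\bf (See Theorem \ref{affine})}
Let $X$ be as above. For each affine open $V\subset X$ and each finite subset $S\subset X$,
there is an affine open set containing $V\cup S$.
\end{maintheorem}

One may ask whether finite configurations of points obey any further rules.
They do not, even for affine TSC schemes:

\begin{maintheorem}{\bf (See Theorem \ref{finite})}
A non-empty finite ordered set underlies a separated TSC scheme if and only if any two of its elements
have a supremum and it contains no crown. In this case the scheme can be chosen affine.
\end{maintheorem}

Several earlier ideas enter the arguments. Hochster and Huneke \cite{Hochster Huneke 1992}
reproved the affine case of Artin's result by solving a single quadratic equation, and our
Proposition \ref{connected} is a version of their argument for cyclic coverings.
It uses the Kummer--Artin--Schreier equation of Waterhouse \cite{Waterhouse 1987}
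and Sekiguchi, Oort and Suwa \cite{SOS 1989}, and is close to Saltman's
lifting theorems for cyclic extensions \cite{Saltman 1982}.
For affine TSC schemes, the absence of crowns could also be deduced from the
vanishing of cohomology with finite constant coefficients over absolutely integrally closed rings, which goes back to
Gabber \cite{Gabber 1994}; compare also the cyclic systems of \cite{Schroeer 2017a}.
The functions needed for the second theorem come from an approximation in the style of Pad\'e.
The third theorem combines Hochster's method of removing prime ideals by adjoining fractions
\cite{Hochster 1969} with the work of Kelly and Rival on lattices without crowns \cite{Kelly Rival 1974}.

In Section \ref{Coverings} we construct the cyclic coverings that drive the proofs.
Affine open sets are treated in Section \ref{Neighborhoods}, and the main theorem and the two
counterexamples in Section \ref{Intersections}. Section \ref{Finite} is devoted to finite spaces.
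In Section \ref{Application} we draw consequences for Galois coverings of varieties.

%===========================================================
\section{Cyclic coverings}
\label{Coverings}

Throughout this section, $F$ is a field that omits some finite cyclic group, and cohomology is \'etale cohomology.
We begin by making the hypothesis explicit.

\begin{lemma}
\label{prime}
There is a prime $\ell$ for which one of the following holds:
\begin{enumerate}[\rm (i)]
\item $\ell$ is odd and $H^1(F,\ZZ/\ell\ZZ)=0$.
\item $\ell=2$, and for each $c\in F$ the polynomial $T^2-T-c^2$ has a root in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compositum of cyclic extensions of coprime degrees is cyclic, so $F$ omits a cyclic group
of prime power order $\ell^e$. By a theorem of Whaples (\cite{Whaples 1957}, see also
\cite{Fried Jarden 2008}, Section 16.6), a field has cyclic extensions of all $\ell$-power degrees as soon as it has
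one of degree $\ell$ for $\ell$ odd, or one of degree four for $\ell=2$.
This gives (i) if $\ell$ is odd. If $\ell=2$, then $F$ omits $\ZZ/4\ZZ$.
Suppose that $T^2-T-c^2$ has no root. In characteristic $\neq 2$, the element $a=1+4c^2$ is not a square,
and $F(\sqrt{a+\sqrt{a}})$ is cyclic of degree four. In characteristic two, every separable quadratic
extension lies in a cyclic extension of degree four, by Artin--Schreier--Witt theory. Both cases are impossible.
\end{proof}

Fix such a prime $\ell$, and set $\Lambda=\ZZ/\ell\ZZ$. Let $\zeta\in\CC$ be a primitive $\ell$-th root of unity,
and write $\lambda=\zeta-1$ and $e_i=(\zeta^i-1)/\lambda$. Then $e_0=0$ and $e_1=1$, and
$e_1,\ldots,e_{\ell-1}$ are units in $\ZZ[\zeta]$. The monic polynomial
$$
\varphi(T)=\prod_{i=0}^{\ell-1}(T-e_i)=\frac{(1+\lambda T)^\ell-1}{\lambda^\ell}\in\ZZ[\zeta][T]
$$
is invariant under the substitution $T\mapsto\zeta T+1$, whose $i$-th iterate is $T\mapsto T+e_i(1+\lambda T)$.
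For $\ell=2$ we have $\varphi(T)=T^2-T$.

For a ring $B$, put $B'=B\otimes_\ZZ\ZZ[\zeta]$, and similarly for schemes. Suppose that $h\in B'$ and that
$1+\lambda^\ell h$ is invertible. Then $1+\lambda T$ is invertible on
$$
Y_h=\Spec B'[T]/(\varphi(T)-h).
$$
So the above substitution defines a free action of $\Lambda$, which makes $Y_h$ a $\Lambda$-torsor over $\Spec(B')$.
Since $B'$ is free of rank $\ell-1$ over $B$, there is a trace map $H^1(B',\Lambda)\ra H^1(B,\Lambda)$.
It commutes with base change in $B$, and its composition with the pullback is multiplication by $\ell-1$
(\cite{SGA 4}, Expos\'e XVII, Theorem 6.2.3). We write
$$
\langle h\rangle\in H^1(B,\Lambda)
$$
for the trace of the class of $Y_h$. Note that $\langle 0\rangle=0$.

\begin{lemma}
\label{vanishing}
Let $B$ be a normal domain with field of fractions $F$, and let $h$ be as above. If $\ell=2$, assume that $h$ is a square.
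Then $\langle h\rangle=0$.
\end{lemma}

\begin{proof}
By normality, $H^1(B,\Lambda)\ra H^1(F,\Lambda)$ is injective. Now apply Lemma \ref{prime}.
\end{proof}

We shall use this vanishing in two ways. The first is topological:

\begin{proposition}
\label{connected}
Let $B$ be a normal domain with field of fractions $F$, and $Z_1,Z_2\subset\Spec(B)$ be connected closed subsets.
If $Z_1$ contains all closed points of $\Spec(B)$, then $Z_1\cap Z_2$ is connected.
\end{proposition}

\begin{proof}
Write $Z_i=\Spec(B/\ideala_i)$ and $\ideala=\ideala_1+\ideala_2$. The ideal $\ideala_1$ lies in the Jacobson radical.
Let $s\in B$ be idempotent modulo $\ideala$. It defines a locally constant function
$\bar{s}:Z_1\cap Z_2\ra\{0,1\}\subset\Lambda$, and we must show that $\bar{s}$ is constant.

We first find $b\in B/\ideala_2$ and $h\in\ideala_1B'$ with
$$
b\equiv s \mod \ideala\qquad\text{and}\qquad h\equiv\varphi(b) \mod \ideala_2B',
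$$
where $h$ is a square if $\ell=2$. For odd $\ell$ take $b=s$. Since $T(T-1)$ divides $\varphi(T)$, we have
$\varphi(s)\in\ideala B'$, so $h$ exists. For $\ell=2$, the element $2s-1$ has square one modulo $\ideala$,
hence is invertible modulo $\ideala_2$. Take $b=s^2/(2s-1)$. Then $b\equiv s$ modulo $\ideala$, and
$$
\varphi(b)=\left(\frac{s(s-1)}{2s-1}\right)^2.
$$
The fraction in brackets lies in $\ideala/\ideala_2$, so it is the class of some $c\in\ideala_1$, and we take $h=c^2$.

The element $1+\lambda^\ell h$ is invertible, because $h$ lies in the Jacobson radical of $B'$.
The torsor $Y_h$ has the section $T=0$ over $Z_1'$ and the section $T=b$ over $Z_2'$.
The generator of $\Lambda$ carries the root $0$ of $\varphi$ to the root $1$, so on $Z'_1\cap Z_2'$ the two sections differ by $\bar{s}$.
Now consider the Mayer--Vietoris sequence
$$
H^0(Z_1,\Lambda)\oplus H^0(Z_2,\Lambda)\lra H^0(Z_1\cap Z_2,\Lambda)\stackrel{\partial}{\lra}H^1(Z,\Lambda)
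$$
for the closed covering $Z=Z_1\cup Z_2$. We have just seen that the class of $Y_h$ over $Z'$ is, up to sign,
the pullback of $\partial(\bar{s})$. Taking traces and using Lemma \ref{vanishing}, we get $(\ell-1)\partial(\bar{s})=0$,
and hence $\partial(\bar{s})=0$. As $Z_1$ and $Z_2$ are connected, $\bar{s}$ is constant.
\end{proof}

The second use is the construction of rational functions. It relies on the following coverings of the affine line:

\begin{proposition}
\label{line}
For each prime $p$ there are a polynomial $\nu\in 1+x\ZZ[x]$, a $\Lambda$-torsor $\Spec(C)$ over the
ring $B=\ZZ[x,1/\nu]$, a homomorphism of $B$-algebras $\iota:C\ra\ZZ[[x]]$, and an element $y\in C$ such that the following hold:
\begin{enumerate}[\rm (i)]
\item The torsor becomes trivial under every homomorphism from $B$ to a normal domain with field of fractions $F$.
\item The element $y$ is integral over $\ZZ[x]$, and infinitely many coefficients of $\iota(y)$ are prime to $p$.
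\end{enumerate}
\end{proposition}

\begin{proof}
We shall choose some $h\in x\ZZ[\zeta][x]$, let $\nu$ be the norm of $1+\lambda^\ell h$, and let $\Spec(C)$ represent
$\langle h\rangle$. The choice will ensure that $\langle h\rangle$ is non-zero over $\FF_p(x)$.

For $\ell=2$ take $h=x^2$. A root $t\in\FF_p(x)$ of $T^2-T-x^2$ would be a polynomial of degree one with $t(t-1)=x^2$,
and there is no such polynomial.

For odd $\ell$, choose a non-zero $\chi\in H^1(\FF_p,\Lambda)$. Its pullback to $\ZZ[\zeta]/(p)$ is the class of $Y_\theta$,
for some $\theta\in\ZZ[\zeta]$ with $1+\lambda^\ell\theta$ invertible modulo $p$.
Indeed, for $p\neq\ell$ the ring $\ZZ[\zeta]/(p)$ is a product of fields in which $\lambda$ is invertible, and this is Kummer theory.
For $p=\ell$ the ring is local artinian, $\varphi(T)$ reduces to $T^\ell-T$ over the residue field, and this is Artin--Schreier theory.
Take $h=\theta x$. At the $\FF_p$-valued point $x=1$ of $\Spec(B)$, the class $\langle h\rangle$ restricts to $(\ell-1)\chi\neq 0$.
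So it is non-zero over the normal domain $B/pB$, and thus over $\FF_p(x)$.

Property (i) holds by Lemma \ref{vanishing}. The torsor has a section along $x=0$, which lifts to
$\iota:C\ra\ZZ[[x]]$ because $C$ is \'etale over $B$. Since $\ell$ is prime, $C\otimes_B\FF_p(x)$ is a field of degree $\ell$
over $\FF_p(x)$, and $\iota$ embeds it into $\FF_p((x))$. Hence there is some $y\in C$ for which the reduction of $\iota(y)$
modulo $p$ is not a rational function. Multiplying $y$ by a power of $\nu$, we obtain (ii).
\end{proof}

%===========================================================
\section{Affine open neighborhoods}
\label{Neighborhoods}

Let $X$ be an integral normal separated scheme whose function field $F$ omits some cyclic group.
We view the rings of functions on non-empty open sets as subrings of $F$, and write $U_f$ for the
non-vanishing locus of a function $f$ on $U$.

\begin{proposition}
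\label{enlarge}
Let $U,V\subset X$ be non-empty affine open sets, and $Z$ be a connected component of $D=U\smallsetminus V$.
Then there is an open-and-closed subset $D_1\subset D$ containing $Z$ such that $V\cup D_1$ is an affine open set in $X$.
\end{proposition}

\begin{proof}
Write $U=\Spec(A_0)$ and $V=\Spec(R)$. The intersection $U\cap V$ is affine, so $D$ is the zero set of a finitely generated ideal
$I\subset A_0$. Let $J\subset R$ be an ideal with zero set $V\smallsetminus U$.
Let $A$ be the localization of $A_0$ at the functions without zeros on $Z$. Its spectrum consists of the generizations of points of $Z$.
Thus $\Spec(A/IA)$ has underlying space $Z$, and is connected. The elements of $1+IA$ are units in $A$.
Our aim is to find a function in $J\cap(1+IA)$.

\medskip
{\bf Step 1:} \emph{A filtration on power series.}
Let $\hat{A}=\varprojlim A/I^NA$. A series $\tau\in\ZZ[[x]]$ can be evaluated at any $c\in IA$, giving $\tau(c)\in\hat{A}$.
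For $k\geq 0$, let $M_k\subset\ZZ[[x]]$ be the set of series $\tau$ with the following property:
\begin{quote}
For all $c\in IA$ and $\sigma\in R$ with $\sigma c\in R$, there is some $t\in A$
with image $\tau(c)$ in $\hat{A}$ and with $\sigma^kt\in R$.
\end{quote}
The $M_k$ form an ascending chain of additive groups, with $1\in M_0$, $x\in M_1$ and $M_kM_m\subset M_{k+m}$.
In particular, $M_k$ contains the polynomials of degree $\leq k$. Moreover,
\begin{equation}
\label{composition}
\tau\in M_k,\quad \tau'\in M_m,\quad \tau'(0)=0\quad\Longrightarrow\quad \tau\circ\tau'\in M_{km}.
\end{equation}
To see this, let $t'$ be an element provided by $\tau'$ for the pair $(c,\sigma)$. Then $t'\in IA$, and
we may apply the defining property of $\tau$ to the pair $(t',\sigma^m)$.

\medskip
{\bf Step 2:} \emph{For some $k\geq 1$, the group $M_k$ contains a series with lowest term $x^{k+1}$.}
Let $p$ be a prime, and take $B,C,\iota,y$ from Proposition \ref{line}. Choose a monic equation for $y$ over $\ZZ[x]$,
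and let $m\geq 1$ bound the degrees of its coefficients. We claim that $\iota(y)\in M_m$.

Suppose $c$ and $\sigma$ are given. Since $\nu(c)\in 1+IA$, the assignment $x\mapsto c$ defines a homomorphism $B\ra A$.
By Proposition \ref{line}, the scheme $\Spec(C\otimes_BA)$ is a disjoint union of copies of $\Spec(A)$.
The compatible maps $C\ra\ZZ[[x]]\ra A/I^NA$ give sections over the connected schemes $\Spec(A/I^NA)$,
which therefore all lie in one and the same copy. This copy yields a homomorphism of $B$-algebras $C\ra A$, and
the image $t\in A$ of $y$ maps to $\iota(y)(c)\in\hat{A}$. The chosen equation shows that $\sigma^mt$ is integral over $R$.
Since $R$ is normal, $\sigma^mt\in R$, as claimed.

Let $\idealc_k\subset\ZZ$ be the ideal formed by the coefficients of $x^{k+1}$ in the members of $M_k$.
Multiplication by $x$ shows $\idealc_k\subset\idealc_{k+1}$. The series $\iota(y)$ lies in $M_k$ for all $k\geq m$,
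and has infinitely many coefficients prime to $p$. So the union of the $\idealc_k$ is not contained in $p\ZZ$.
As $p$ was arbitrary, $1\in\idealc_k$ for some $k\geq 1$. Subtracting a polynomial of degree $\leq k$ from a suitable
member of $M_k$ gives the desired series.

\medskip
{\bf Step 3:} \emph{Given a real number $\epsilon>0$, the map $M_{\lfloor\epsilon N\rfloor}\ra\ZZ[x]/(x^N)$ is surjective
for all sufficiently large $N$.}
Composing the series from Step 2 repeatedly with itself and using \eqref{composition}, we obtain a series $\tau\in M_a$
with lowest term $x^b$, where $a=k^e$ and $b=(k+1)^e$. Choose $e$ so large that $a/b\leq\epsilon/2$, and suppose $N\geq 2b/\epsilon$.
For $0\leq j<N$, write $j=qb+r$ with $0\leq r<b$. The series $\tau^qx^r$ has lowest term $x^j$ and lies in $M_{qa+r}$, where
$qa+r\leq\epsilon N/2+b\leq\epsilon N$. These $N$ series generate the abelian group $\ZZ[x]/(x^N)$.

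\medskip
{\bf Step 4:} \emph{There is an element $s\in J$ with $s-1\in IA$.}
Since $X$ is separated, the ring $\Gamma(U\cap V,\O_X)$ is generated by $R$ and $A_0$. In this ring, both $I$ and $J$ generate the unit ideal.
Hence there is an equation
$$
1=\rho_1c_1+\ldots+\rho_rc_r,\qquad 0\neq\rho_i\in J,\quad c_i\in I.
$$
We have $V_{\rho_j}\subset U$, and $U_f\subset V$ for each of the finitely many generators $f$ of $I$. So there is an integer $m\geq 1$ with
$$
\rho_j^mc_i\in R\qquad\text{and}\qquad \rho_jI^m\subset A_0\qquad\text{for all $i,j$.}
$$
Set $\epsilon=1/(3m^2r^2)$. Choose $n\geq 1$ so large that Step 3 applies to $N=mn+1$, and now put $k=\lfloor\epsilon N\rfloor$.
From $N\leq 2mn$ we get $rmk<n/r$.

Let $\mu=(\mu_1,\ldots,\mu_r)$ be a multi-index of total degree $n$, and pick $j$ with $\mu_j\geq n/r$.
For each $i$, Step 3 provides a series in $M_k$ congruent to $x^{\mu_i}$ modulo $x^N$. Applying its defining property
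to the pair $(c_i,\rho_j^m)$, we find $t_i\in A$ with
$$
t_i\equiv c_i^{\mu_i}\mod I^NA\qquad\text{and}\qquad \rho_j^{mk}t_i\in R.
$$
Consider $s_\mu=\rho^\mu t_1\cdots t_r$. Since $\mu_j>rmk$, we have $s_\mu\in\rho_jR\subset J$. On the other hand,
$$
s_\mu-\rho^\mu c^\mu\in\rho^\mu I^{mn+1}A\subset IA.
$$
The multinomial formula gives $1=\sum_\mu\binom{n}{\mu}\rho^\mu c^\mu$, so $s=\sum_\mu\binom{n}{\mu}s_\mu$ has the required properties.

\medskip
{\bf Step 5:} \emph{Construction of the affine open set.}
Choose $g\in A_0$ without zeros on $Z$ such that $g(s-1)\in I$. Then $s$ is regular on $U_g$, and takes the value one at all points of $D\cap U_g$.
A connected component of an affine scheme is the intersection of its open-and-closed neighborhoods (\cite{Stacks}, Tag 005F),
and $D\smallsetminus U_g$ is quasicompact. So there is a decomposition into disjoint closed sets $D=D_1\cup D_2$
with $Z\subset D_1\subset U_g$.

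Set $U_1=U\smallsetminus D_2$. The inclusion $U_1\ra U$ is an affine morphism, because it is an isomorphism over $U\smallsetminus D_2$ and
agrees with $U\cap V\ra U$ over $U\smallsetminus D_1$. Thus $U_1$ is affine.
The function $s$ is regular on the open set $W=V\cup D_1=V\cup U_1$. It vanishes on $V\smallsetminus U$, whereas $1-s$ vanishes on $D_1$.
Consequently $W_s=(U_1)_s$ and $W_{1-s}=V_{1-s}$ are affine. Since $s$ and $1-s$ generate the unit ideal in $\Gamma(W,\O_X)$,
the scheme $W$ is affine (\cite{Hartshorne 1977}, Chapter II, Exercise 2.17).
\end{proof}

\begin{theorem}
\label{affine}
Let $X$ be an integral normal separated scheme whose function field omits some cyclic group.
For each affine open $V\subset X$ and each finite subset $S\subset X$, there is an affine open set containing $V\cup S$.
In particular, $X$ has the AF property.
\end{theorem}

\begin{proof}
We may assume that $V$ is non-empty and, by induction, that $S$ consists of one point $u\notin V$.
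Apply Proposition \ref{enlarge} to an affine open neighborhood $U$ of $u$ and the connected component of $u$ in $U\smallsetminus V$.
\end{proof}

Conversely, a scheme in which any two points lie in a common affine open set is separated.
So for integral normal schemes with such function fields, the AF property is equivalent to separatedness.

%===========================================================
\section{Intersections of local schemes}
\label{Intersections}

We keep the assumptions on $X$ from the previous section. The existence of suprema and the absence of crowns
are two instances of one statement about closed paths:

\begin{lemma}
\label{path}
Let $n\geq 2$, and let $u_i,\alpha_i\in X$, $i\in\ZZ/n\ZZ$ be points with $u_{i-1},u_i\leq\alpha_i$ for all $i$.
Suppose that $u_i\not\leq\alpha_1$ for $i\neq 0,1$. Then there are a point $w\in X$ and an index $j\neq 1$ with
$u_0,u_1\leq w\leq\alpha_1,\alpha_j$.
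\end{lemma}

\begin{proof}
By Theorem \ref{affine}, the $u_i$ lie in an affine open set. Let $B$ be the semilocal ring obtained by localizing at these points.
Inside $\Spec(B)$, let $Z_2$ be the closure of $\alpha_1$, and $Z_1$ be the union of the closures of $\alpha_2,\ldots,\alpha_n$.
The set $Z_1$ is connected and contains every $u_i$, hence every closed point. By Proposition \ref{connected},
the affine scheme $Z_1\cap Z_2$ is connected. It contains $u_0$ and $u_1$, and has no other closed points.

If $u_0$ and $u_1$ had no common generization in $Z_1\cap Z_2$, there would be functions $f_0,f_1$ on this scheme with
$f_i(u_i)\neq 0$ and $f_0f_1=0$. Their non-vanishing loci would be disjoint non-empty open sets covering $Z_1\cap Z_2$, which is impossible.
So there is a common generization $w\in Z_1\cap Z_2$, and the assertion follows.
\end{proof}

We now prove our main result.

\begin{theorem}
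\label{local}
Let $X$ be an integral normal separated scheme whose function field omits some cyclic group. Then the following hold:
\begin{enumerate}[\rm (i)]
\item For all $u_1,\ldots,u_n\in X$, $n\geq 1$ the intersection $\bigcap_i\Spec(\O_{X,u_i})$ is local.
\item This intersection equals $\Spec(\O_{X,u_a})\cap\Spec(\O_{X,u_b})$ for some indices $a,b$.
\item The ordered set $X$ contains no crown.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) it suffices, by induction, to treat two points $u,v$. They lie in an affine open set, so the intersection is the
spectrum of a localization of its coordinate ring. It is non-empty, as it contains the generic point.
Let $\alpha,\beta$ be closed points of the intersection. Lemma \ref{path} with $n=2$ gives a point $w$ with
$u,v\leq w\leq\alpha,\beta$. This point belongs to the intersection, whence $\alpha=w=\beta$.

For (iii), apply Lemma \ref{path} to a crown. We obtain $u_0,u_1\leq\alpha_j$ for some $j\neq 1$, and thus $\{0,1\}=\{j-1,j\}$ in
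$\ZZ/n\ZZ$. This cannot happen for $n\geq 3$.

Assertion (ii) says that $\sup(u_1,\ldots,u_n)=\sup(u_a,u_b)$, and by induction we may assume $n=3$.
If it fails, none of the three points is a specialization of the supremum of the other two.
Then the three points and their three pairwise suprema form a crown, contradicting (iii).
\end{proof}

The next two results show that the hypotheses leave little room. First, no non-cyclic group can take the place of the cyclic one:

\begin{proposition}
\label{noncyclic}
There is an integral normal affine scheme $X$ whose function field omits every non-cyclic finite group, and which contains
two points without a supremum.
\end{proposition}

\begin{proof}
In $X_0=\Spec\CC[x,y]$, the curves $y=0$ and $y=x^2-x$ meet in two closed points $u_0\neq v_0$.
Write $\alpha_0,\beta_0$ for the generic points of the curves, and let $\tilde{X}$ be the normalization of $X_0$ in an algebraic closure of $\CC(x,y)$.
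Using going-down and going-up in turn, we find points
$$
u\leq\alpha\geq v\leq\beta\geq u'
$$
in $\tilde{X}$ lying over $u_0,\alpha_0,v_0,\beta_0,u_0$. Choose an element $\sigma$ of the Galois group with $\sigma(u)=u'$.
Let $F$ be its fixed field, and $X$ be the normalization of $X_0$ in $F$. The absolute Galois group of $F$ is procyclic,
so $F$ omits all non-cyclic groups.

In $X$ the points $u$ and $u'$ are identified, so the images satisfy $u,v\leq\alpha,\beta$.
A supremum of $u$ and $v$ would map to a point $w_0\in X_0$ with $u_0,v_0\leq w_0\leq\alpha_0,\beta_0$. There is no such point.
\end{proof}

Of course, an individual field may satisfy the conclusion of Theorem \ref{local} for other reasons, as number fields do.
Next, separatedness cannot be relaxed to affineness of the diagonal. The example is a variant of the one
at the end of \cite{Schroeer 2017b}, Section 2, whose diagonal is not affine.

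\begin{proposition}
\label{diagonal}
There is a quasicompact TSC scheme with affine diagonal that contains two points without a supremum.
\end{proposition}

\begin{proof}
Let $A$ be the local ring of the above scheme $\tilde{X}$ at a point over the origin. Glue two copies of $\Spec(A)$
along the affine open set $\Spec(A[1/x])$. The result is a TSC scheme with affine diagonal, and the local schemes of
its two closed points intersect in $\Spec(A[1/x])$. By going-down, $A$ has primes lying over $(y)$ and over $(x-y)$.
Hence $y$ and $x-y$ are non-units in $A[1/x]$. Their sum is a unit, so this ring is not local.
\end{proof}

%===========================================================
\section{Totally separably closed schemes with finitely many points}
\label{Finite}

The topology of a scheme with finitely many points is determined by its order relation.
In this section we establish the following converse to Theorem \ref{local}:

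\begin{theorem}
\label{finite}
For a non-empty finite ordered set $P$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $P$ underlies an affine TSC scheme.
\item $P$ is isomorphic to a subset, closed under pairwise suprema, of an integral normal separated scheme
whose function field omits some cyclic group.
\item Any two elements of $P$ have a supremum, and $P$ contains no crown.
\end{enumerate}
\end{theorem}

The proof needs some preparation. For the time being, let $P$ be a finite \emph{lattice} without crowns,
with smallest element $0$ and largest element $\eta$. According to Kelly and Rival \cite{Kelly Rival 1974},
such a lattice is \emph{dismantlable}: there is a chain of sublattices, beginning with a singleton and ending with $P$,
in which each step adds one element. Adjoining $0$ and $\eta$ to all members, we get such a chain beginning with $\{0,\eta\}$.

Let $k$ be an algebraic closure of $\QQ$. By a \emph{model} we mean a family $A=(A_p)_{p\in P}$ of normal domains of finite type over $k$,
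together with compatible $k$-algebra homomorphisms $A_q\ra A_p$ for $p\leq q$. The image of $f\in A_\eta$ in $A_p$ is denoted by $f(p)$.
An \emph{extension} of $A$ is a model $B$ with inclusions $A_p\subset B_p$ that commute with the transition maps.
We shall build our ring by alternating two kinds of extensions. The first one solves equations:

\begin{lemma}
\label{roots}
Let $A$ be a model and $\Phi\in A_\eta[T]$ be a monic polynomial. Then there is an extension $B$ such that $\Phi$ splits into linear factors over $B_\eta$.
\end{lemma}

\begin{proof}
We first make the transition maps surjective. The tensor products $A^*_p=\bigotimes_{r\leq p}A_r$ over $k$ are normal domains,
because $k$ is algebraically closed. For $p\leq q$, define $A^*_q\ra A^*_p$ by sending the factor $A_r$ to the factor $A_{\inf(r,p)}$
via the given transition map. These maps are compatible and surjective, and the inclusions of the factors $A_p\subset A^*_p$
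make $A^*$ an extension of $A$. So we may assume $A_p=A_\eta/\primp_p$ for certain prime ideals $\primp_p$.

Let $\tilde{A}$ be the integral closure of $A_\eta$ in an algebraic closure of its field of fractions.
We choose primes $\primP_p\subset\tilde{A}$ over $\primp_p$, with $\primP_q\subset\primP_p$ whenever $p\leq q$, by induction along the
chain of sublattices. Start with $\primP_\eta=0$ and any $\primP_0$. Suppose the choices are made on a sublattice $Q$, and
that $p$ is the next element. Set
$$
a=\sup\{q\in Q\mid q<p\}\in Q\qquad\text{and}\qquad b=\inf\{q\in Q\mid q>p\}\in Q.
$$
Then $a<p<b$. Since $A_b$ is normal, going-down holds for $A_b\subset\tilde{A}/\primP_b$, and yields a prime $\primP_p$ over $\primp_p$
with $\primP_b\subset\primP_p\subset\primP_a$. All required inclusions follow from these two.

Every monic polynomial over the domain $\tilde{A}/\primP_p$ splits, so this domain is normal.
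Let $B_\eta\subset\tilde{A}$ be the normalization of the $A_\eta$-algebra generated by the roots of $\Phi$.
By descending induction, let $B_p\subset\tilde{A}/\primP_p$ be the normalization of the subring generated by the images of the $B_q$, $q>p$.
These rings are of finite type over $k$ and form the desired extension.
\end{proof}

The second kind of extension adjoins fractions. Here one has to know that normalization does not tear points apart:

\begin{lemma}
\label{unique}
Let $A$ be a normal domain of finite type over $k$, and $f,g\in A$ be non-zero. For all sufficiently large $n$,
the normalization $B$ of $A[z]$, where $z=g^n/f$, has the following property: Each homomorphism $\theta:A\ra\Omega$
to an algebraically closed field with $\theta(g)=0$ has exactly one extension $B\ra\Omega$ with $z\mapsto 0$.
\end{lemma}

\begin{proof}
Set $X=\Spec(A)$. By \cite{Hironaka 1964}, there is a proper birational morphism $Y\ra X$ with $Y$ smooth such that
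the zero set of $fg$ on $Y$ is a divisor with simple normal crossings. Let $n\geq 1$ exceed all multiplicities in the divisor of $f$ on $Y$.
Write $\bar{X}$ and $\bar{Y}$ for the normalized closures of the graphs of $z$ in $X\times\PP^1$ and $Y\times\PP^1$.
The induced morphism $\bar{Y}\ra\bar{X}$ is proper and birational, hence surjective, and $\Spec(B)\subset\bar{X}$ is the preimage of $\Aff^1$.

Let $\bar{X}_0$ and $\bar{Y}_0$ be the fibers over the geometric point $(\theta,0)$ of $X\times\PP^1$.
The $\Omega$-scheme $\bar{X}_0$ is finite, its points are the extensions in question, and $\bar{Y}_0\ra\bar{X}_0$ is surjective.
So it suffices to show that $\bar{Y}_0$ is non-empty and connected. The fiber $E$ of $Y\ra X$ over $\theta$ has these properties,
by Zariski's Main Theorem, and $\bar{Y}_0\ra E$ is finite. It remains to check that exactly one $\Omega$-point of $\bar{Y}_0$
lies over each $y\in E(\Omega)$.

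Let $t_1,\ldots,t_r$ be local equations for the components of the divisor passing through $y$. Near $y$ they define a smooth
morphism to $\Aff^r$, and $z$ is a unit times $t_1^{a_1}\cdots t_r^{a_r}$ for some $a\in\ZZ^r$. Since $g$ vanishes at $y$, the
choice of $n$ allows us to assume $a_1>0$. On an \'etale neighborhood of $y$, we may absorb the unit into $t_1$.
Now let $M\subset\ZZ^r$ be the monoid of all vectors having a positive multiple in $\NN^r+\NN a$.
Closure of the graph and normalization commute with smooth base change. So over our neighborhood, the part of $\bar{Y}$ lying above $\Aff^1$
is the pullback of $\Spec k[M]\ra\Aff^r$.
As $a_1>0$, some linear form is positive on $a$ and on the standard basis vectors. Hence the non-zero elements of $M$ span
an ideal in $k[M]$ with residue ring $k$. By the definition of $M$, this ideal is the radical of $(t_1,\ldots,t_r,z)$.
Thus there is exactly one point over $y$ with $z=0$.
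\end{proof}

\begin{lemma}
\label{fractions}
Let $A$ be a model and $f,g\in A_\eta$. Suppose that $g(p)=0$ for each $p\in P$ with $f(p)=0$.
Then there are an extension $B$ and an integer $n\geq 1$ with $g^n\in fB_\eta$.
\end{lemma}

\begin{proof}
Choose $n$ so large that Lemma \ref{unique} applies to $f(q),g(q)\in A_q$ for each $q\in P$ with $g(q)\neq 0$.
Set $z_p=g(p)^n/f(p)$ if $f(p)\neq 0$, and $z_p=0$ otherwise. Let $B_p$ be the normalization of $A_p[z_p]$.
We claim that each transition map $A_q\ra A_p$ has a unique extension $B_q\ra B_p$ with $z_q\mapsto z_p$.
By uniqueness these extensions are compatible, so the claim proves the lemma.

If $g(q)=0$, then $z_q=0$, $z_p=0$ and $B_q=A_q$, and there is nothing to show. So assume $g(q)\neq 0$, and hence $f(q)\neq 0$.
If $f(p)\neq 0$, the only possible extension is the restriction of $A_q[1/f(q)]\ra A_p[1/f(p)]$, which indeed maps $B_q$ into $B_p$.
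If $f(p)=0$, then $g(p)=0$ and $B_p=A_p$. Let $\Omega$ be an algebraic closure of $\Frac(A_p)$.
Lemma \ref{unique} gives a unique extension $B_q\ra\Omega$ with $z_q\mapsto 0$. Being unique, it is invariant under the Galois group,
and so takes values in $\Frac(A_p)$. These values are integral over $A_p$, hence lie in $A_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Theorem \ref{local}.
Suppose (iii) holds. Adjoining a new smallest element to $P$ gives a lattice without crowns. If this lattice is the spectrum of a TSC ring,
then by prime avoidance $P$ is the spectrum of a localization. So we may assume that $P$ is a lattice.

Begin with the model $A^{(0)}$ given by the polynomial rings $A_p^{(0)}=k[x_r\mid r\leq p]$, where the transition maps send the
superfluous variables to zero. The rings in a model are countable, so each model provides only countably many polynomials $\Phi$
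as in Lemma \ref{roots} and pairs $(f,g)$ as in Lemma \ref{fractions}. The condition on such a pair is unaffected by passing to an extension.
By a diagonal enumeration, we obtain a sequence of extensions $A^{(0)}\subset A^{(1)}\subset\ldots$ in which each polynomial
and each pair occurring at some stage is dealt with at a later stage.

Let $R=\bigcup_iA^{(i)}_\eta$, and let $\primp_p\subset R$ be the prime ideal of all $f$ with $f(p)=0$.
Every monic polynomial over the domain $R$ splits, so $R$ is normal with algebraically closed field of fractions.
If $p\leq q$ then $\primp_q\subset\primp_p$, and otherwise $x_p\in\primp_q\smallsetminus\primp_p$. Thus $p\mapsto\primp_p$
is an embedding of ordered sets $P\ra\Spec(R)$.

To see that it is surjective, let $\primq\subset R$ be a prime ideal, and $S$ be the set of all $p\in P$ with $\primq\subset\primp_p$.
By prime avoidance, there is some $f\in\primq$ lying in no $\primp_p$ with $p\notin S$.
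By construction, each $g\in\bigcap_{p\in S}\primp_p$ has a power in $fR$, and so lies in $\primq$.
It follows that $\primp_p\subset\primq$ for some $p\in S$, and therefore $\primq=\primp_p$.
\end{proof}

%===========================================================
\section{Application to Galois coverings}
\label{Application}

A normal variety with the AF property is quasiprojective, by Benoist \cite{Benoist 2013}, Corollary 2,
and quasiprojectivity passes to quotients by finite groups. So finite Galois coverings cannot produce the AF property
for normal varieties that lack it. They do so, however, for any bounded number of points:

\begin{theorem}
\label{covering}
Let $X_0$ be an integral normal scheme that is quasicompact and separated. Let $\ell$ be a prime and $n\geq 1$.
Then there is a finite Galois extension of its function field, of degree a power of $\ell$, such that
any $n$ points in the resulting normalization of $X_0$ lie in a common affine open set.
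\end{theorem}

\begin{proof}
Let $X_\lambda$ run through the normalizations of $X_0$ in the finite Galois extensions of $\ell$-power degree inside
a fixed separable closure, and set $X=\varprojlim X_\lambda$. The function field of $X$ is the maximal pro-$\ell$ extension,
and thus omits $\ZZ/\ell\ZZ$. By Theorem \ref{affine}, the topological product $|X|^n$ is covered by the sets $|W|^n$, where $W\subset X$
is affine open. This product is quasicompact, so finitely many $W_1,\ldots,W_r$ suffice.
For large $\lambda$, these are the preimages of affine open sets $W_{i,\lambda}\subset X_\lambda$
(\cite{Thomason Trobaugh 1990}, Appendix C). Since $X\ra X_\lambda$ is surjective, any $n$ points of $X_\lambda$ lie in one of the $W_{i,\lambda}$.
\end{proof}

According to W\l odarczyk \cite{Wlodarczyk 1993}, a normal variety over an algebraically closed field admits a closed embedding
into a toric variety if and only if any two of its points lie in a common affine open set. The case $n=2$ therefore gives:

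\begin{corollary}
Let $X_0$ be a normal variety over an algebraically closed field, and $\ell$ be a prime. Then $X_0=Y/G$, where $Y$ is a
normal closed subvariety of a toric variety and $G$ is a finite $\ell$-group acting on $Y$.
\end{corollary}

%===========================================================
\begin{thebibliography}{ccccc}

\bibitem{Artin 1971}
M.\ Artin:
On the joins of Hensel rings.
Advances in Math.\ 7 (1971), 282--296.

\bibitem{SGA 4}
M.\ Artin, A.\ Grothendieck, J.-L.\ Verdier (eds.):
Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3.
Springer, Berlin, 1973.

\bibitem{Benoist 2013}
O.\ Benoist:
Quasi-projectivity of normal varieties.
Int.\ Math.\ Res.\ Not.\ IMRN 17 (2013), 3878--3885.

\bibitem{Fried Jarden 2008}
M.\ Fried, M.\ Jarden:
Field arithmetic. Third edition.
Springer, Berlin, 2008.

\bibitem{Gabber 1994}
O.\ Gabber:
Affine analog of the proper base change theorem.
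Israel J.\ Math.\ 87 (1994), 325--335.

\bibitem{Hartshorne 1977}
R.\ Hartshorne:
Algebraic geometry.
Springer, Berlin, 1977.

\bibitem{Hironaka 1964}
H.\ Hironaka:
Resolution of singularities of an algebraic variety over a field of characteristic zero I, II.
Ann.\ Math.\ 79 (1964), 109--326.

\bibitem{Hochster 1969}
M.\ Hochster:
Prime ideal structure in commutative rings.
Trans.\ Amer.\ Math.\ Soc.\ 142 (1969), 43--60.

\bibitem{Hochster Huneke 1992}
M.\ Hochster, C.\ Huneke:
Infinite integral extensions and big Cohen--Macaulay algebras.
Ann.\ Math.\ 135 (1992), 53--89.

\bibitem{Kelly Rival 1974}
D.\ Kelly, I.\ Rival:
Crowns, fences, and dismantlable lattices.
Canad.\ J.\ Math.\ 26 (1974), 1257--1271.

\bibitem{Saltman 1982}
D.\ Saltman:
Generic Galois extensions and problems in field theory.
Advances in Math.\ 43 (1982), 250--283.

\bibitem{Schroeer 2017a}
S.\ Schr\"oer:
Geometry on totally separably closed schemes.
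Algebra Number Theory 11 (2017), 537--582.

\bibitem{Schroeer 2017b}
S.\ Schr\"oer:
Total separable closure and contractions.
Preprint (2017), arXiv:1708.06593.

\bibitem{SOS 1989}
T.\ Sekiguchi, F.\ Oort, N.\ Suwa:
On the deformation of Artin--Schreier to Kummer.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 22 (1989), 345--375.

\bibitem{Stacks}
The Stacks Project Authors:
The Stacks project.
https://stacks.math.columbia.edu.

\bibitem{Thomason Trobaugh 1990}
R.\ Thomason, T.\ Trobaugh:
Higher algebraic $K$-theory of schemes and of derived categories.
In: P.\ Cartier et al.\ (eds.), The Grothendieck Festschrift III, 247--435.
Birkh\"auser, Boston, MA, 1990.

\bibitem{Waterhouse 1987}
W.\ Waterhouse:
A unified Kummer--Artin--Schreier sequence.
Math.\ Ann.\ 277 (1987), 447--451.

\bibitem{Whaples 1957}
G.\ Whaples:
Algebraic extensions of arbitrary fields.
Duke Math.\ J.\ 24 (1957), 201--204.

\bibitem{Wlodarczyk 1993}
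J.\ W\l odarczyk:
Embeddings in toric varieties and prevarieties.
J.\ Algebraic Geom.\ 2 (1993), 705--726.

\end{thebibliography}
\end{document}
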